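\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}

\title{A short proof of the particle approximation of Yaglom limits
for diffusions with unbounded drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Villemonais' theorem on the approximation of the Yaglom
limit of a killed gradient diffusion by stationary Fleming--Viot particle systems.
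The drift and the domain may be unbounded. Non-explosion, exponential ergodicity
and the limit of many particles all follow from It\^o's formula, applied to three
explicit functions of the configuration. The main one is built from a quotient of
two Dirichlet eigenfunctions, each summed over the particles. It controls the
stationary law directly, so that no limit theorem at finite times is needed.
\end{abstract}

\noindent\textit{Key words:} Fleming--Viot particle system, Lyapunov function,
quasi-stationary distribution, Yaglom limit.

\noindent\textit{MSC subject:} Primary 60K35, 65C50; secondary 60J60.

\section{Introduction}

Let $U_\infty\subset\R^d$ be a domain, and consider the diffusion
\begin{equation}\label{sde}
 dX_t=dB_t-\nabla V(X_t)\,dt,
\end{equation}
killed at the time $\tau_\partial$ when it reaches $\partial U_\infty$. The domain
may be unbounded or irregular, and $\nabla V$ may blow up at its boundary. Under
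conditions due to Cattiaux and M\'el\'eard \cite{CM} (Hypothesis \ref{hyp} below),
the Yaglom limit
\begin{equation}\label{yaglom}
 \nu_\infty=\lim_{t\to\infty}\PP_x(X_t\in\cdot\mid t<\tau_\partial)
\end{equation}
exists and is the same for all $x$. It is seldom explicit. To approximate it,
exhaust $U_\infty$ by bounded regular domains $U_m$ and run $N$ independent copies
of \eqref{sde} in $U_m$. Whenever one of them reaches $\partial U_m$, move it onto
one of the others, chosen uniformly. Let $\cX^{m,N}$ be the empirical measure of
this system in equilibrium. Villemonais \cite[Theorem 3.1]{V11} proved that
\begin{equation}\label{goal}
 \lim_{m\to\infty}\lim_{N\to\infty}\cX^{m,N}=\nu_\infty .
\end{equation}
Our purpose is to give a simpler proof of this result, including the existence and
the ergodicity of the particle system.

The system comes from \cite{BHIM,BHM}, where the particles are Brownian. Its
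non-explosion is studied in \cite{BBF,GK,V11,V14}. The proof of \eqref{goal} in
\cite{V11} couples the particles with reflected diffusions, proves a law of large
numbers at finite times, and then uses compactness twice, once in $N$ and once in
$m$. The law of large numbers was extended in \cite{V14}. Recently, Cardaliaguet,
Cirant, Jackson and Souganidis \cite{CCJS} treated Brownian particles in a smooth
bounded domain by a comparison principle. They obtain more than we do in that case,
namely a weak error of order $1/N$ uniformly in time. This requires derivative
estimates for the limiting flow of measures and several time-dependent barriers. We
refer to their introduction for other quantitative results.

We work with the stationary law only. Let $\eta$ be the principal Dirichlet
eigenfunction in $U_m$, let $\psi$ be any other eigenfunction, and let $\rho$ be a
smoothed distance to the boundary. Set
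\[
 R=\frac{\sum_i\psi(x_i)}{\sum_i\eta(x_i)},\qquad r^2=\sum_i\rho(x_i)^2 .
\]
Between jumps, the spectral gap drives $R$ to $0$. At a jump, the numerator and the
denominator are multiplied on average by the same factor, so $R$ is unchanged to
first order. The error terms of both kinds are absorbed by a multiple of $r^{-2}$.
Thus $R^2+\mathrm{const}\cdot r^{-2}$ is a Lyapunov function, and it gives
$\E R^2=O(1/N)$ in equilibrium. The limit in $m$ follows from a spectral gap and
dominated convergence.

Several ingredients are borrowed. Weighting the particles by $\eta$ is the idea of
Tough's tilted empirical measure \cite{T}, introduced to study genealogies.
Comparison with Bessel processes is used in \cite{BBF}, and counting the jumps by
means of $\log r$ goes back, to our knowledge, to \cite{GK}. Negative powers of
$r$ serve to bound the number of jumps in \cite[Section 4.1]{LL}. The closest
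argument is that of \cite{CCJS}, where second-order errors, in the interior and at
jumps, are absorbed by barriers involving negative powers of $\sum_i\eta(x_i)$.
What we add is the time-independent function above, which reduces the limit in $N$
to a short computation.

Section \ref{s2} constructs the stationary system and Section \ref{s3} proves
\eqref{goal}. Besides stochastic calculus and Doeblin's theorem, they rely only on
classical facts about a single killed diffusion, which are stated where they are
used. Section \ref{s4} is not needed for \eqref{goal}. It shows that the same
computations give the existence and ergodicity theorem of \cite{V11} for general
drifts and jump measures.

\section{The interacting particle process}\label{s2}

\subsection{Construction of the process}

Let $D\subset\R^d$ be a bounded connected open set with $C^2$ boundary, and let
$\phi$ be the distance to $\partial D$. Let $q$ be a Lipschitz vector field on
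$\overline D$ and $L=\frac12\Delta-q\cdot\nabla$. The diffusion with generator
$L$, killed on $\partial D$, has a transition density which is continuous and
positive on $(0,\infty)\times D\times D$ (see \cite{F}). Its killing time has no
atom, by Girsanov's theorem and because $\partial D$ is Lebesgue negligible.

Fix $N\geq2$. The process $X=(X^1,\dots,X^N)$ consists of independent
$L$-diffusions until one of them reaches $\partial D$. At that time $X$ arrives in
the set $\cD$ of configurations having exactly one coordinate on $\partial D$.
This coordinate is replaced by one of the $N-1$ others, chosen uniformly, and the
motion starts afresh. We write $\tau_1<\tau_2<\cdots$ for the jump times and
$\tau_\infty$ for their limit.

\begin{theorem}\label{th:erg}
For every $N\geq2$ and every starting point, $\tau_\infty=\infty$ almost surely.
The process has a unique stationary law $M^N$, and there are $C_N,c_N>0$ such that
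\begin{equation}\label{erg}
 \sup_{x\in D^N}\|\PP_x(X_t\in\cdot)-M^N\|_{TV}\leq C_Ne^{-c_Nt}.
\end{equation}
If $\cX^N=\frac1N\sum_i\delta_{x_i}$, where $x$ has law $M^N$, then
\begin{equation}\label{tight}
 \sup_{N\geq2}\E\,\cX^N(\phi^{-1/2})<\infty .
\end{equation}
\end{theorem}

\subsection{Lyapunov functions}\label{s22}

Let $\cL$ be the sum of the operators $L$ acting on each of the $N$ coordinates.
For $x\in\cD$ with $x_i\in\partial D$, the mean jump of a function $F$ is
\[
 \cJ F(x)=\frac1{N-1}\sum_{j\neq i}\big(F(x^{i\to j})-F(x)\big),
\]
where $x^{i\to j}$ is $x$ with $x_i$ replaced by $x_j$.

\begin{lemma}\label{lem}
Let $F\geq0$ be continuous on $D^N\cup\cD$ and $C^2$ on $D^N$. Assume that
$\cL F\leq a-h$ and $\cJ F\leq-k$, for a constant $a\geq0$ and Borel functions
$h,k\geq0$. Then
\[
 \E_x\Big[\int_0^{t\wedge\tau_\infty}h(X_s)\,ds
 +\sum_{\tau_n\leq t}k(X_{\tau_n-})\Big]\leq F(x)+at .
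\]
\end{lemma}

\begin{proof}
Put $Y_t=F(X_t)+\int_0^t(h(X_s)-a)\,ds+\sum_{\tau_n\leq t}k(X_{\tau_n-})$, so that
$Y_t\geq-at$. By It\^o's formula, $Y$ is a supermartingale until $X$ leaves a
given compact subset of $D^N$. By Fatou's lemma, this remains true up to
$\tau_1-$. The jump of $Y$ at $\tau_1$ has conditional mean
$(\cJ F+k)(X_{\tau_1-})\leq0$. Restarting at $\tau_1,\tau_2,\dots$, we see that
$(Y_{t\wedge\tau_n})_{t\geq0}$ is a supermartingale for every $n$. Now drop the
term $F(X_{t\wedge\tau_n})$ from $\E_xY_{t\wedge\tau_n}\leq F(x)$ and let
$n\to\infty$.
\end{proof}

Choose $\alpha\in(0,\frac12]$ such that $\phi$ is $C^2$ up to the boundary on
$\{\phi\leq2\alpha\}$ \cite[Lemma 14.16]{GT}. Set $\rho=\theta\circ\phi$, where
$\theta$ is $C^2$, $0\leq\theta'\leq1$, $\theta(s)=s$ on $[0,\alpha]$, and $\theta$
is constant on $[2\alpha,\infty)$. Then $\rho\leq\phi\wedge1$ and
$|\nabla\rho|\leq1$. Moreover $|\nabla\rho|=1$ on $\{\rho<\alpha\}$, and $L\rho$
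is bounded below. Hence, for some $b>0$,
\begin{equation}\label{rho}
\begin{aligned}
 L(\rho^2)&=|\nabla\rho|^2+2\rho L\rho\geq1-2b\rho,\\
 L(\rho^{3/2})&=\tfrac38\rho^{-1/2}|\nabla\rho|^2+\tfrac32\rho^{1/2}L\rho
 \geq\tfrac38\rho^{-1/2}-b .
\end{aligned}
\end{equation}

Write $\rho_i=\rho(x_i)$ and $r=(\sum_i\rho_i^2)^{1/2}$, which is positive on
$D^N\cup\cD$. We have $|\nabla r|\leq1$ and
\[
 2r\cL r+|\nabla r|^2=\cL(r^2)\geq N-2b\sum_i\rho_i\geq N-2b\sqrt N\,r .
\]
Therefore, for every convex non-increasing $C^2$ function $g$,
\begin{equation}\label{bessel}
 \cL g(r)\leq g'(r)\Big(\frac{N-1}{2r}-b\sqrt N\Big)+\frac12g''(r).
\end{equation}
At a jump $i\to j$, $r^2$ increases by $\rho_j^2$. Since $\rho_i=0$ just before
the jump, these possible increments satisfy $\sum_{j\neq i}\rho_j^2=r^2$.

\subsection{Proof of Theorem \ref{th:erg}}\label{s23}

\begin{proof}[Proof of non-explosion]
Take
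\begin{equation}\label{F1}
 F=c-\log r-2b\sqrt N\,r,
\end{equation}
with $c$ so large that $F\geq0$. Using $N-1\geq1$ in \eqref{bessel}, we get
\[
 \cL F\leq-\Big(\frac1r+2b\sqrt N\Big)\Big(\frac1{2r}-b\sqrt N\Big)
 +\frac1{2r^2}=2b^2N .
\]
A jump $i\to j$ lowers $F$ by at least
$\frac12\log(1+\rho_j^2/r^2)\geq\rho_j^2/(4r^2)$, so $\cJ F\leq-1/(4(N-1))$.
By Lemma \ref{lem}, the number of jumps before any time $t$ has finite mean.
\end{proof}

\begin{proof}[Proof of \eqref{erg} and \eqref{tight}]
Take $F=\sum_i(1-\rho_i^{3/2})\in[0,N]$. Then $\cJ F\leq0$, and by \eqref{rho}
\begin{equation}\label{F2}
 \cL F\leq bN-h,\qquad\text{where } h=\tfrac38\sum_i\rho_i^{-1/2}.
\end{equation}
Lemma \ref{lem} gives $\E_x\int_0^1h(X_s)\,ds\leq(1+b)N$ for all $x$. Let
$K=\{\rho\geq\delta\}$. Outside $K^N$ we have $h\geq\frac38\delta^{-1/2}$. So for
small $\delta$, whatever $x$, the process enters $K^N$ by time $1$ with
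probability at least $\frac12$.

The killed transition density is at least some $\varepsilon>0$ on
$[1,2]\times K\times K$. Apply the strong Markov property at the entrance time in
$K^N$, and keep only the paths with no further jump up to time $2$. This gives
\[
 \PP_x(X_2\in dy)\geq\tfrac12\varepsilon^N\one_{K^N}(y)\,dy
 \qquad\text{for all }x\in D^N .
\]
This is Doeblin's condition, which yields $M^N$ and \eqref{erg}.

Now divide the inequality of Lemma \ref{lem} by $t$, truncate $h$, and let
$t\to\infty$. By \eqref{erg}, for any $F$, $h$, $a$ as in that lemma,
\begin{equation}\label{stat}
 \cL F\leq a-h\ \text{ and }\ \cJ F\leq0\quad\Longrightarrow\quad M^N(h)\leq a .
\end{equation}
Applied to \eqref{F2}, this gives
$\E\,\cX^N(\phi^{-1/2})\leq\E\,\cX^N(\rho^{-1/2})\leq8b/3$.
\end{proof}

\section{Approximation of the Yaglom limit}\label{s3}

Let $U_\infty\subset\R^d$ be open and connected, and let $V\in C^2(U_\infty)$. Put
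$\sigma(dx)=e^{-2V(x)}dx$ and $G=|\nabla V|^2-\Delta V$. The assumptions are those
of \cite[Hypothesis 5]{V11}.

\begin{hypothesis}\label{hyp}\leavevmode
\begin{enumerate}
\item $\PP_x(\tau_\partial<\infty)=1$ for all $x\in U_\infty$.
\item $G$ is bounded below on $U_\infty$.
\item $G(x)\to\infty$ as $|x|\to\infty$ in $U_\infty$.
\item $(U_m)_{m\geq0}$ is an increasing sequence of bounded connected open sets
with $C^2$ boundaries, and $\overline{U_m}\subset U_\infty=\bigcup_nU_n$.
\item For some $d_0>0$, the set
$A=\{x\in U_\infty:d(x,\partial U_\infty)\leq d_0\}$ satisfies
\[
 \sigma(U_\infty\setminus A)<\infty\qquad\text{and}\qquad
 \int_A\PP_x(\tau_\partial>1)\,e^{-V(x)}\,dx<\infty .
\]
\end{enumerate}
\end{hypothesis}

Point 4 spells out two conventions that are used in \cite{V11}. The sets $U_m$ are
connected, as otherwise the stationary law is not unique, and every compact subset
of $U_\infty$ lies in one of them. Theorem \ref{th:erg} applies with $D=U_m$ and
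$q=\nabla V$, and defines $\cX^{m,N}$ for all $m\geq0$ and $N\geq2$.

\begin{theorem}\label{th:main}
Under Hypothesis \ref{hyp}, the Yaglom limit \eqref{yaglom} exists and, for every
bounded continuous $f:U_\infty\to\R$,
\[
 \lim_{m\to\infty}\lim_{N\to\infty}\E\,\cX^{m,N}(f)=\nu_\infty(f).
\]
More precisely, there are probability measures $\nu_m$ such that
$\E|\cX^{m,N}(f)-\nu_m(f)|\to0$ as $N\to\infty$, and $\nu_m\to\nu_\infty$ in total
variation.
\end{theorem}

We first recall the classical facts that we need. For $m\leq\infty$, let $P^m_t$ be
the semigroup of \eqref{sde} killed on leaving $U_m$. Functions on $U_m$ are
extended by $0$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to
$L^2(\sigma)$. By Girsanov's theorem, with $W$ a Brownian motion started at $x$,
\begin{equation}\label{FK}
 P^m_tf(x)=e^{V(x)}\,\E\Big[(e^{-V}f)(W_t)\,e^{-\frac12\int_0^tG(W_s)ds};\
 W_{[0,t]}\subset U_m\Big].
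\end{equation}
So $P^m_t$ is symmetric in $L^2(\sigma)$, and $P^m_tf\uparrow P^\infty_tf$ for
$f\geq0$. Since $G$ is bounded below, comparison with the Gaussian kernel gives,
for $t>0$,
\begin{equation}\label{smooth}
 \|e^{-V}P^m_tf\|_\infty\leq C_t\|f\|_2,\qquad
 \|P^m_tf\|_2\leq C_t\int|f|\,e^{-V}dx .
\end{equation}
We also use the following two facts.
\begin{itemize}
\item[(S)] For $m\leq\infty$, the space $L^2(U_m,\sigma)$ has an orthonormal basis
of eigenfunctions, $P^m_t\psi=e^{-\lambda t}\psi$, whose eigenvalues $\lambda$ tend
to $+\infty$. The smallest one, $\lambda_m$, is simple, and its normalized
eigenfunction $\eta_m$ is positive on $U_m$. This is the standard spectral theory
of $\frac12(-\Delta+G)$ with Dirichlet conditions, under points 2 and 3 (see the
appendices of \cite{CM}).
\item[(R)] For $m<\infty$, the eigenfunctions belong to
$C^2(U_m)\cap C^1(\overline{U_m})$, vanish on $\partial U_m$ and solve
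$L\psi=-\lambda\psi$. Moreover $\eta_m\geq c\,d(\cdot,\partial U_m)$ for some
$c>0$. This is elliptic regularity together with Hopf's lemma
\cite[Chapters 3, 6 and 8]{GT}.
\end{itemize}
For $m<\infty$ we set $\nu_m=\eta_m\sigma/\sigma(\eta_m)$. Theorem \ref{th:main}
follows from Propositions \ref{pr:N} and \ref{pr:m} below.

\subsection{The limit $N\to\infty$ for fixed $m$}

In this subsection $D=U_m$, and we omit the index $m$. Constants may depend on $D$,
$V$ and the eigenfunction $\psi$, but not on $N$.

\begin{proposition}\label{pr:N}
If $\psi$ is an eigenfunction orthogonal to $\eta$, then
$\E[\cX^N(\psi)^2]\leq C/N$. For every bounded continuous $f:D\to\R$, we have
$\E|\cX^N(f)-\nu(f)|\to0$.
\end{proposition}

\begin{proof}
Let $\lambda+\gamma$ be the eigenvalue of $\psi$, so that $\gamma>0$. We may
assume $N\geq8$. Write $\eta_i=\eta(x_i)$ and $\psi_i=\psi(x_i)$, and set
\[
 S=\sum_i\eta_i,\qquad R=\frac1S\sum_i\psi_i .
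\]
By (R), $|\psi|\leq C\eta$ and $\eta\geq c\rho\geq c\rho^2$. Hence $|R|\leq C$ and
$S\geq cr^2$.

\smallskip\noindent\textit{Between jumps.} We have $\cL S=-\lambda S$ and
$\cL(RS)=-(\lambda+\gamma)RS$. The product rule then gives
$\cL R=-\gamma R-\nabla R\cdot\nabla S/S$. Since
$\nabla_{x_i}R=(\nabla\psi-R\nabla\eta)(x_i)/S$, both $|\nabla R|$ and
$|\nabla S|/S$ are at most $C\sqrt N/S$. Thus
\begin{equation}\label{LR}
 \cL(R^2)=2R\,\cL R+|\nabla R|^2\leq-2\gamma R^2+C_1Nr^{-4}.
\end{equation}

\noindent\textit{At a jump.} If $x_i\in\partial D$, then $\eta_i=\psi_i=0$, and the
jump $i\to j$ changes $R$ by
\[
 \Delta_j=\frac{\psi_j-R\eta_j}{S+\eta_j},\qquad\text{so that}\qquad
 |\Delta_j|\leq\frac{C\eta_j}S .
\]
By the definition of $R$, the numerators sum to zero over $j\neq i$. This reads
$\sum_j\Delta_j=-\sum_j\eta_j\Delta_j/S$. Hence, enlarging $C_1$ if necessary,
\begin{equation}\label{JR}
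 (N-1)\,\cJ(R^2)=\sum_{j\neq i}(2R\Delta_j+\Delta_j^2)
 \leq C\sum_j\frac{\eta_j^2}{S^2}\leq\frac{C\|\eta\|_\infty}S\leq C_1r^{-2}.
\end{equation}

\noindent\textit{Absorbing the errors.} By \eqref{bessel},
\begin{equation}\label{Lr}
 \cL(r^{-2})\leq-(N-4)r^{-4}+2b\sqrt N\,r^{-3}\leq-\frac N4r^{-4}+\frac CN .
\end{equation}
Indeed $N-4\geq N/2$, while $2b\sqrt Nr^{-3}$ is at most $\frac N4r^{-4}$ if
$r\leq\sqrt N/(8b)$, and at most $C/N$ otherwise. At a jump,
\begin{equation}\label{Jr}
 (N-1)\,\cJ(r^{-2})=-\sum_{j\neq i}\frac{\rho_j^2}{r^2(r^2+\rho_j^2)}
 \leq-\frac12r^{-2}.
\end{equation}
By \eqref{LR}--\eqref{Jr}, the function $F=R^2+4C_1r^{-2}$ satisfies
\[
 \cL F\leq\frac CN-2\gamma R^2\qquad\text{and}\qquad\cJ F\leq0 .
\]
So \eqref{stat} gives $M^N(R^2)\leq C/N$. The first claim follows, because
$|\frac1N\sum_i\psi_i|\leq\|\eta\|_\infty|R|$.

\smallskip\noindent\textit{General test functions.} Consider the linear functional
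\[
 Z_N(f)=\cX^N(f)-\frac{\nu(f)}{\nu(\eta)}\,\cX^N(\eta).
\]
We have $Z_N(\eta)=0$, and $Z_N(\psi)=\cX^N(\psi)$ when $\psi$ is orthogonal to
$\eta$. So $\E|Z_N(f)|\to0$ for $f$ in the linear span of the eigenfunctions. By
\eqref{tight} and since $\eta\leq C\phi$,
\[
 \E|Z_N(f)|\leq C\|f\|_*,\qquad\text{where }\|f\|_*=\sup_D\phi^{1/2}|f| .
\]
Every bounded continuous function is a $\|\cdot\|_*$-limit of functions of
$C^2_c(D)$. Every $g\in C^2_c(D)$ is in turn a uniform limit of elements of the
span. Indeed $\|P_tg-g\|_\infty\leq t\|Lg\|_\infty$ by It\^o's formula, and the
eigenfunction expansion of $P_tg$ converges uniformly by \eqref{smooth}. Hence
$\E|Z_N(f)|\to0$ for all bounded continuous $f$. We conclude with the identity
$\cX^N(f)-\nu(f)=Z_N(f)-\nu(f)Z_N(\one)$.
\end{proof}

\subsection{The limit $m\to\infty$}

\begin{proposition}\label{pr:m}
The function $\eta_\infty$ belongs to $L^1(\sigma)$, the Yaglom limit is
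$\nu_\infty=\eta_\infty\sigma/\sigma(\eta_\infty)$, and $\eta_m\to\eta_\infty$ in
$L^1(\sigma)$. In particular $\nu_m\to\nu_\infty$ in total variation.
\end{proposition}

\begin{proof}
Write $P_t=P_t^\infty$. By point 5 of Hypothesis \ref{hyp}, the function
$P_1\one$ is in $L^2(\sigma)$ outside $A$, and $e^{-V}P_1\one$ is Lebesgue
integrable on $A$. Applying $P_1$ to both parts and using \eqref{smooth}, we get
$P_2\one\in L^2(\sigma)$. By symmetry,
\begin{equation}\label{L2L1}
 \|P_2f\|_{L^1(\sigma)}\leq\langle|f|,P_2\one\rangle\leq C\|f\|_2 .
\end{equation}
In particular $\eta_\infty=e^{2\lambda_\infty}P_2\eta_\infty\in L^1(\sigma)$. If
$f$ is bounded, then $P_2f\in L^2(\sigma)$. So
$e^{\lambda_\infty t}P_tf\to\langle f,\eta_\infty\rangle\eta_\infty$ in
$L^2(\sigma)$ by (S), and then pointwise by \eqref{smooth}. Dividing by the same
limit for $f=\one$ identifies $\nu_\infty$.

Next, $e^{-\lambda_m}$ is the norm of $P_1^m$ on $L^2(\sigma)$, and
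$P^m_1\uparrow P_1$ on non-negative functions. Therefore
\[
 e^{-\lambda_\infty}\geq\langle\eta_m,P_1\eta_m\rangle\geq e^{-\lambda_m}
 \geq\langle\eta_\infty,P^m_1\eta_\infty\rangle
 \xrightarrow[m\to\infty]{}e^{-\lambda_\infty}.
\]
Thus $\lambda_m\to\lambda_\infty$. If $\lambda'>\lambda_\infty$ is the second
eigenvalue in $U_\infty$, then also
\[
 (e^{-\lambda_\infty}-e^{-\lambda'})\big(1-\langle\eta_m,\eta_\infty\rangle^2\big)
 \leq e^{-\lambda_\infty}-\langle\eta_m,P_1\eta_m\rangle\longrightarrow0 .
\]
As the functions are non-negative, $\eta_m\to\eta_\infty$ in $L^2(\sigma)$.
Finally,
\[
 \eta_m=e^{2\lambda_m}P^m_2\eta_m\leq e^{2\lambda_m}P_2\eta_m,
\]
and the right-hand side tends to $\eta_\infty$ in $L^1(\sigma)$ by \eqref{L2L1}.
So $(\eta_m-\eta_\infty)^+\to0$ in $L^1(\sigma)$. The same holds for
$(\eta_\infty-\eta_m)^+$, which tends to $0$ in measure and is dominated by
$\eta_\infty$.
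\end{proof}

\begin{remark}
Point 5 was used only to get $P_2\one\in L^2(\sigma)$. This also holds if
$\PP_x(\tau_\partial>1)$ is replaced there by the survival probability of Brownian
motion in $U_\infty$. In that case $e^{-V}P_1\one_A$ is Lebesgue integrable by
\eqref{FK} and symmetry, and one splits
$P_1\one=P_1\one_{U_\infty\setminus A}+P_1\one_A$.
\end{remark}

\section{General drifts and jump measures}\label{s4}

We now turn to the setting of \cite[Theorem 2.1]{V11}. The open set $D$ may be
unbounded. Particle $i$ has generator $L_i=\frac12\Delta-q_i\cdot\nabla$, with
$q_i$ locally Lipschitz in $D$, and on its own it reaches $\partial D$ almost
surely without exploding. From $x\in\cD$ with $x_i\in\partial D$, it jumps
according to a law $J(x,\cdot)$ on $D$. The operators $\cL$ and $\cJ$ are changed
accordingly, and Lemma \ref{lem} keeps its proof. Let $\zeta_\beta$ be the first
time when $|X|\geq\beta$, and let $\zeta_\infty=\lim_\beta\zeta_\beta$. Consider
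the following conditions.
\begin{itemize}
\item[(J)] There are $p_0>0$ and a non-decreasing function $\omega$, positive on
$(0,\infty)$, such that
$J(x,\{\phi\geq\min_{j\neq i}\omega(\phi(x_j))\})\geq p_0$ for all such $x$ and $i$.
\item[(B)] On a neighbourhood of $\partial D$, $\phi$ is $C^2$ and each $L_i\phi$
is bounded below on bounded sets.
\item[(B$'$)] For some $\alpha_0>0$, on $\{\phi\leq2\alpha_0\}$, $\phi$ is $C^2$
and each $L_i\phi$ is bounded below.
\item[(K)] $D$ is connected. There are $t_0>0$ and a compact set $K_0\subset D$
such that each killed particle is in $K_0$ at time $t_0$ with probability bounded
away from $0$, uniformly over starting points in $\{\phi>\alpha_0/2\}$.
\end{itemize}
As before, connectedness is implicit in \cite{V11} and cannot be dropped.

\begin{theorem}
Assume {\rm(J)}. Under {\rm(B)}, $\tau_\infty=\zeta_\infty$ almost surely. Under
{\rm(B$'$)}, $\tau_\infty=\zeta_\infty=\infty$ almost surely. Under {\rm(B$'$)}
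and {\rm(K)}, there is a unique stationary law and \eqref{erg} holds.
\end{theorem}

\begin{proof}
Under (B$'$), define $\rho$ with a small $\alpha$; the estimates of Section
\ref{s22} then hold for each $L_i$. Under (B), they hold on the ball of radius
$\beta$ if $\alpha$ is small enough, and we stop the process at $\zeta_\beta$.
Fix $t>0$.

Apply the two-particle version of \eqref{F1} to
$r_{ij}=(\rho_i^2+\rho_j^2)^{1/2}$, for $i\neq j$. It satisfies $\cL F\leq4b^2$,
and jumps can only decrease it. By the maximal inequality for the supermartingales
in the proof of Lemma \ref{lem}, all the $r_{ij}$ stay above a random
$\varepsilon>0$ up to time $t\wedge\tau_\infty$. (Used just before each $\tau_n$,
this also rules out simultaneous hits of the boundary.) So at each of these jumps,
the other particles satisfy $\phi\geq\varepsilon$. By (J), the function
$k(x)=\int\rho(y)\,J(x,dy)$ is then at least $p_0\,\theta(\omega(\varepsilon))>0$.
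On the other hand, Lemma \ref{lem} with $F=\sum_i(1-\rho_i)$ shows that
$\sum_{\tau_n\leq t}k(X_{\tau_n-})<\infty$. Hence there are finitely many jumps
before $t\wedge\zeta_\beta$ under (B), and before $t$ under (B$'$). The path is
bounded on each $[0,\tau_n]$, so $\tau_\infty\leq\zeta_\infty$, and the first two
claims follow.

Assume (B$'$) and (K). As in Section \ref{s23}, the system enters
$\{\rho\geq\delta\}^N$ by time $1$ with probability at least $\frac12$. Consider a
single particle started at $x$ with $\delta\leq\phi(x)<\alpha_0$, and let $T$ be
its exit time from $\{0<\phi<\alpha_0\}$. For large $\kappa$, the function
$u=e^{\kappa\phi}-1$ satisfies $L_iu\geq1$ on this set, so
\[
 u(x)+\E_xT\leq(e^{\kappa\alpha_0}-1)\,\PP_x(\phi(X_T)=\alpha_0).
\]
Thus $\E_xT$ is bounded above and $\PP_x(\phi(X_T)=\alpha_0)$ is bounded away from
$0$. By Markov's inequality and (K), there is $t_1$ such that, from any point of
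$\{\rho\geq\delta\}$, the killed particle visits $K_0$ by time $t_1$ with
probability bounded away from $0$. Fix a closed ball $K'\subset D$. The killed
densities are bounded away from $0$ on $[1,t_1+2]\times K_0\times K'$, as one sees
in a smooth connected relatively compact subdomain containing $K_0\cup K'$. They
are therefore bounded away from $0$ on
$[t_1+1,t_1+2]\times\{\rho\geq\delta\}\times K'$. Doeblin's condition at time
$t_1+2$ follows as in Section \ref{s23}.
\end{proof}

\end{document}
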